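\documentclass[reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Err}{\operatorname{Err}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Integrality of limit interfaces]{Integrality of limit interfaces for the half-Laplacian Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

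\begin{abstract}
We study arbitrary solutions of the Allen--Cahn equation for the half-Laplacian, or equivalently of the boundary reaction problem, with energy of order $|\log\eps|$. We prove that in every dimension the energy concentrates on a stationary varifold with \emph{integer} multiplicity. The corresponding statement for the Ginzburg--Landau equation, which has the same logarithmic scaling, is known to be false. The proof rests on a weak form of the equation governing the non-local interaction between leaves of the interface.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Allen--Cahn equation}

Let $W\in C^3([-1,1])$ be positive in $(-1,1)$, with $W(\pm1)=W'(\pm1)=0$ and $W''(\pm1)>0$. We are interested in the behavior, as $\eps\to0$, of solutions of
\begin{equation}\label{eq:AC}
\eps^{2s}(-\Delta)^s u+W'(u)=0\quad\text{in }\Omega\subset\R^n,\qquad n\ge2.
\end{equation}

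For $s=1$, the interfaces of minimizers converge to area minimizing boundaries \cite{Mo}. Hutchinson and Tonegawa \cite{HT} treated all solutions with bounded energy. They showed that the energy concentrates on a stationary varifold whose multiplicity, after division by the surface tension, is an integer. This theorem is the starting point for the use of \eqref{eq:AC} in the construction of minimal hypersurfaces, where the solutions are not minimizers.

\subsection{The fractional case and the critical exponent}

For $s<\frac12$, Millot, Sire and Wang \cite{MSW} proved that solutions with bounded energy converge to stationary non-local minimal surfaces. For $s\ge\frac12$ the energy $\Gamma$-converges to the classical perimeter \cite{ABS,SV}, so one expects a theorem like that of \cite{HT}. For larger $s$ this question is raised in \cite[Section 1, comment d)]{CFI}.

This paper deals with the critical exponent $s=\frac12$. In terms of the harmonic extension $U(x,t)$ of $u$, equation \eqref{eq:AC} becomes the boundary reaction problem
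\begin{equation}\label{eq:BR}
\Delta U=0\quad\text{for }t>0,\qquad \p_tU=\frac1\eps W'(u)\quad\text{for }t=0,\qquad u=U(\cdot,0),\quad |U|\le1.
\end{equation}
It arises in models of line tension, crystal dislocations and thin magnetic films. Its energy is the measure
\[
dE_\eps=\frac12|\nabla U|^2\,dx\,dt+dP_\eps,\qquad dP_\eps=\frac1\eps W(u)\,dx\quad\text{on }\{t=0\}.
\]
A flat interface has energy $\frac2\pi|\log\eps|$ per unit area, to leading order.

\begin{prob}\label{prob}
Does the energy of solutions of \eqref{eq:BR} with $E_\eps=O(|\log\eps|)$ concentrate on a stationary varifold whose density is an integer multiple of $\frac2\pi$?
\end{prob}

The earlier results known to us need further hypotheses. Minimizers are covered by $\Gamma$-convergence and by Savin's regularity theory \cite{Sa}. Stable entire solutions are one-dimensional for $n\le3$ \cite{CSM,FS}. Kurzke \cite{Ku} studied critical points for $n=1$. Millot and Sire \cite{MS} treated the vector-valued problem with bounded energy, a regime without interfaces.

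The difficulty is specific to $s=\frac12$: the energy of an interface is spread evenly over all the scales between $\eps$ and $1$. Two leaves at distance $\eps^\beta$ cancel each other above that scale, and so they have multiplicity $2(1-\beta)$. Three such leaves have multiplicity $3-2\beta$. Knowing that each leaf resembles the one-dimensional solution therefore says nothing about integrality.

This obstruction is real for the Ginzburg--Landau equation, whose energy is distributed in the same way. There the limit is stationary and rectifiable \cite{BBO,LR}, and its integrality was a long-standing question. Pigati and Stern \cite{PS}, using the helical filaments of D\'avila, del Pino, Medina and Rodiac \cite{DDMR}, showed that every multiplicity in $\{1\}\cup[2,\infty)$ occurs.

\subsection{A brief description}

Our starting point is the work of Chan, Liu and Wei \cite{CLW}. For $s>\frac12$ they cut the interface into many nearly flat pieces and reduce \eqref{eq:AC} to an equation for its position. They find that two leaves $\{x_n=\pm F\}$ interact according to $\Delta F=cF^{-2s}$, which forces them to diverge like a power. Formally, the corresponding equation for $s=\frac12$ is
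\begin{equation}\label{eq:formal}
|\log\eps|\,\Delta F=\frac1F,\qquad\text{and hence}\qquad |\log\eps|\,\Delta F^2\ge2 .
\end{equation}
Thus two leaves cannot stay within distance $o(r|\log\eps|^{-1/2})$ of each other across a ball of radius $r$. In particular they cannot stay at distance $\eps^\beta$ over a macroscopic region.

In \cite{CLW} this mechanism is used to construct a solution. We use it as an obstruction valid for every solution. Since we do not know that the interface consists of graphs, \eqref{eq:formal} serves only as motivation. We replace it by an identity obtained from inner variations. The identity holds on most pieces at most scales, and it shows that each such piece contains just one leaf.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $\mathcal O$ be relatively open in $\R^n\times[0,\infty)$, and let $\Omega=\mathcal O\cap\{t=0\}$. Let $U_\eps$, with $\eps\to0$, be classical solutions of \eqref{eq:BR} in $\mathcal O$ such that $E_\eps/|\log\eps|$ is bounded on each compact subset of $\mathcal O$. Then, along a subsequence, there is a stationary integral $(n-1)$-varifold $V$ in $\Omega$ such that
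\[
\frac{E_\eps}{|\log\eps|}\rightharpoonup\frac2\pi\|V\| .
\]
Moreover, $u_\eps$ converges to some $u_0\in BV_{\rm loc}(\Omega;\{\pm1\})$, in $L^1_{\rm loc}(\Omega)$ and locally uniformly outside $\spt\|V\|$. The multiplicity of $V$ is odd almost everywhere on $\p^*\{u_0=1\}$ and even almost everywhere else.
\end{thm}

No bound on the Morse index is assumed. The next result expresses that leaves do not cluster at any scale $\eps^\beta$.

\begin{thm}\label{thm:scales}
Along the same subsequence, for all $0\le\beta_1<\beta_2\le1$,
\[
\frac{1}{|\log\eps|}\,E_\eps\llcorner\{\eps^{\beta_2}<t<\eps^{\beta_1}\}\rightharpoonup(\beta_2-\beta_1)\frac2\pi\|V\| .
\]
\end{thm}

We also obtain the sharp lower bound for the energy growth of entire solutions.

\begin{cor}\label{cor}
Let $U$ be a solution of \eqref{eq:BR} with $\eps=1$ in the whole half-space, other than $\pm1$. Then
\[
\liminf_{R\to\infty}\frac{E_1(B_R^+)}{R^{n-1}\log R}\ge\frac2\pi\,\omega_{n-1},
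\]
where $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$.
\end{cor}

Equality holds for $W(u)=\frac2{\pi^2}\cos^2\frac{\pi u}2$ and $U=\frac2\pi\arctan\frac{x_n}{1+t}$.

\begin{remark}
Several ingredients have known models.
\begin{itemize}
\item Equation \eqref{eq:formal} was found for non-local minimal surfaces by D\'avila, del Pino and Wei \cite{DDW}. It gives the separation of \emph{stable} sheets in \cite{CDSV}.
\item The monotonicity formula is in \cite{CC,MS}. Lemma \ref{lem:eta} is a scalar analogue of the $\eta$-ellipticity theorem of \cite{BBO,LR}.
\item The control of flatness by density drops is in the spirit of Naber and Valtorta \cite{NV}. The harmonic blow-up and the constancy argument are Allard's \cite{Al1,Al2}.
\end{itemize}
The new steps are Proposition \ref{prop:reduced} and the comparison of different scales in Section \ref{sec:count}.
\end{remark}

Section \ref{sec:outline} states the intermediate results. Section \ref{sec:apriori} contains the a priori estimates, and Section \ref{sec:reduced} derives the reduced equation. We count the leaves in Section \ref{sec:count} and conclude in Section \ref{sec:end}.

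\section{Outline of the proof}\label{sec:outline}

\subsection{Notations}
We usually omit the index $\eps$. Let
\begin{itemize}
\item $m=n-1$, $L=|\log\eps|$, $\sigma=\frac2\pi$ and $e=\frac12|\nabla U|^2$;
\item $X=(x,t)$, $x=(y,z)\in\R^m\times\R$, $\xi=(z,t)$ and $\Pi=\{\xi=0\}$, where $x$ is identified with $(x,0)$;
\item $B_r(x)$ be a ball in $\R^n$, and $B_r^+(x)$ the half-ball in $\{t\ge0\}$ over it;
\item $S=\{x:|u(x)|\le1-\eta_0\}$ be the transition set, where $\eta_0\in(0,1)$ is fixed so that $W''(a)\ge c_0>0$ for $|a|\ge1-\eta_0$;
\item $U_*=\frac2\pi\arctan(z/t)$ be the profile of a single leaf;
\item $\nabla_TU$ be the projection of $\nabla_xU$ onto a hyperplane $T\subset\R^n$;
\item $\chi=\chi(|\xi|)$ be a smooth cut-off, equal to $1$ for $|\xi|\le\frac12$ and supported in $|\xi|<1$;
\item $\langle X\rangle=\sqrt{1+|X|^2}$.
\end{itemize}
The \emph{density drop} at the point $x$ and the scale $r$ is
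\[
D(x,r)=r^{-m-2}\int_{B_r^+(x)}\big((X-x)\cdot\nabla U\big)^2\,dX+r^{-m}P(B_r(x)).
\]
It is invariant under the rescaling $U\mapsto U(x+r\,\cdot)$, which replaces $\eps$ by $\eps/r$ and divides $E$ and $P$ by $r^m$. Note that $D$ is \emph{not} divided by $L$.

\subsection{The limit varifold}

\begin{prop}\label{prop:apriori}
Under the assumptions of Theorem \ref{thm:main}, let $\cK\subset\Omega$ be compact. There are $r_0,c,C>0$ such that the following hold for small $\eps$, $x\in\cK$ and $r,t\le r_0$.
\begin{enumerate}
\item $E(B_r^+(x))\le CLr^m$ and $\int_0^{r_0}D(x,\rho)\frac{d\rho}\rho\le CL$.
\item If $x\in S$ and $r\ge2\eps$, then $E(B_r^+(x))\ge cr^m\log(r/\eps)$.
\item If $0<\delta<1$ and $\eps^{1-\delta}\le\rho\le r$, then $S\cap B_r(x)$ is covered by $C\delta^{-1}(r/\rho)^m$ balls of radius $\rho$.
\item $P(\cK)+\int_\cK|\nabla u|\,dx+(t+\eps)\int_\cK e(x,t)\,dx\le C$.
\end{enumerate}
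\end{prop}

\begin{prop}\label{prop:varifold}
Along a subsequence, $E/L\rightharpoonup\sigma\|V\|$, where $V$ is a stationary rectifiable $m$-varifold in $\Omega$. The sets $S$ converge locally to $\spt\|V\|$ in the Hausdorff sense, and $u\to u_0$ as in Theorem \ref{thm:main}.
\end{prop}

Both are proved in Section \ref{sec:apriori}.

\subsection{The flat model}

Blowing up at a point where $V$ has a tangent plane leads to solutions which are defined in half-balls exhausting the half-space and which satisfy
\begin{equation}\label{eq:flat}
\frac EL\rightharpoonup\theta\,\cH^m\llcorner\Pi,\quad\theta>0,\qquad
\int_{B_R^+}|\nabla_yU|^2=o(L)\quad\text{for every }R .
\end{equation}
In this situation one can take $r_0=1$ in Proposition \ref{prop:apriori}. Along a subsequence, $u$ tends to constants $u^\pm\in\{1,-1\}$ in $\{\pm z>0\}$. Put $\iota=\frac12|u^+-u^-|$ and
\[
\cA(y,t)=\frac t\sigma\int_{-1}^1e(y,z,t)\,dz .
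\]
For $U_*$ and small $t$, the quantity $\cA$ is close to $1$. In general it counts the leaves over $y$ which are visible at the scale $t$.

\begin{prop}\label{prop:flat}
Assume \eqref{eq:flat}. Then $\theta/\sigma\in\iota+2\mathbb Z$, and
\[
\int_0^1\int_{|y|<1}\Big|\cA(y,\eps^\beta)-\frac\theta\sigma\Big|\,dy\,d\beta\to0 .
\]
\end{prop}

The proof is in Section \ref{sec:count}.

\subsection{Good pieces and the reduced equation}

We keep the assumption \eqref{eq:flat}. Let $\Lambda=1+\int_{B_4^+}|\nabla_yU|^2$, so that $\Lambda=o(L)$, and define
\[
\cD(x,r)=\sum_{k\in\mathbb Z,\ 2^kr\le1}2^{-|k|}D(x,2^kr),
\]
\[
\Psi(x,r)=r^{-m}\int_{B_4^+}\Big\langle\frac{X-x}r\Big\rangle^{-n-1}\Big(\cD(\cdot,r)\,dP+\frac{|\nabla_yU|^2}{\Lambda}\,dX\Big).
\]
Given $K\ge1$, a point $x\in S\cap B_3$ is called \emph{$r$-good} if $\Psi(x,r)\le K$, and \emph{$r$-bad} otherwise.

\begin{prop}[The reduced equation]\label{prop:reduced}
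Fix $\delta\in(0,\frac12)$ and $K$. Let $\eps_j\to0$, let $r_j\in[\eps_j^{1-\delta},\eps_j^\delta]$, and let $x_j$ be $r_j$-good. Put $U_j=U_{\eps_j}(x_j+r_j\,\cdot)$, with potential measure $P_j$ and transition set $S_j$, and write $L=|\log\eps_j|$. Along a subsequence the following hold.
\begin{enumerate}
\item[(a)] $S_j\to\Pi$ locally in the Hausdorff sense. Also $U_j\to\pm U_*$, locally uniformly in $\{t\ge0\}\setminus\Pi$ and in $C^1_{\rm loc}(\{t>0\})$.
\item[(b)] There are $\vartheta>0$ and a harmonic function $h$ on $\{|y|<5\}$ with the following property, after rigid motions of $\R^n$ which tend to the identity. If $a_j\to a$ in $\R^m$ and $T_j=\{z=a_j\cdot y/\sqrt L\}$, then in $\{|y|<5,\ |\xi|<2\}$
\begin{equation}\label{eq:reduced}
|\nabla_{T_j}U_j|^2\,dX+dP_j\rightharpoonup\big(\sigma+\vartheta|\nabla h-a|^2\big)\,\cH^m\llcorner\Pi .
\end{equation}
\item[(c)] For arbitrary hyperplanes $T_j$ and every relatively open $O\subset\{|y|<5,\ |\xi|<2\}$,
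\[
\liminf_{j\to\infty}\int_O\big(|\nabla_{T_j}U_j|^2\,dX+dP_j\big)\ge\sigma\,\cH^m(O\cap\Pi).
\]
\end{enumerate}
\end{prop}

This is proved in Section \ref{sec:reduced}. By (b), a small part of a good piece carries only about $\sigma$ per unit area of the measure in \eqref{eq:reduced}, for a suitable hyperplane. By (c), each good piece of a finer scale inside it contributes at least $\sigma$, for that same hyperplane. So there is room for only one leaf.

\section{A priori estimates}\label{sec:apriori}

In the three lemmas of this section, $r\ge\eps$, the function $U$ solves \eqref{eq:BR} in $B^+_{32r}$, and the constants depend only on $n$ and $W$.

\subsection{Pointwise and integral bounds}

\begin{lem}\label{lem:point}
We have $|\nabla U|\le C/(t+\eps)$ in $B_{16r}^+$. If $S\cap B_{2r}=\emptyset$, then in $B_r^+$, for one choice of sign,
\[
|U\mp1|\le C\frac{t+\eps}r,\qquad|\nabla U|\le\frac Cr,\qquad|\nabla_xU|\le C\frac{t+\eps}{r^2}.
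\]
\end{lem}

\begin{proof}
The first bound follows from interior estimates at the scale $t$ and Neumann estimates at the scale $\eps$; see \cite[Section 2]{CSM}. The latter also show that $U$ is $C^2$ up to $t=0$.

Suppose that $v\le1$ is harmonic in $B_\rho^+(x_0)$, and that $\p_tv\ge c_0v/\eps$ at the points of $\{t=0\}$ where $v>0$. Comparison with the harmonic function
\[
\frac{|x-x_0|^2-nt^2}{\rho^2}+(n+1)\frac{t+\eps/c_0}\rho
\]
gives $v(x_0,t)\le C(t+\eps)/\rho$. If $S\cap B_{2r}=\emptyset$, then $u$ has one sign in $B_{2r}$, say positive. The comparison applies to $(1-U)/2$ with $\rho\sim r$, and this gives the first estimate. The gradient estimates for $1-U$ at the scale $t+\eps$ give the second. Finally $\p_t\p_{x_i}U=\eps^{-1}W''(u)\p_{x_i}U$ on $\{t=0\}$. So the comparison also applies to $\pm cr\,\p_{x_i}U$, which gives the third.
\end{proof}

\begin{lem}\label{lem:BV}
For $0<t\le r$ we have
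\begin{gather}
\int_{B_r}|\nabla u|\le CP(B_{2r})+C\eps r^{m-1}\log\frac{2r}\eps,\label{eq:BV}\\
\int_{B_r}e(x,t)\,dx\le\frac C{t+\eps}\int_{B_{4r}}|\nabla u|+Cr^{m-1}.\label{eq:height}
\end{gather}
\end{lem}

\begin{proof}
For $\gamma>0$, the function $g=(\gamma^2+|\nabla_xU|^2)^{1/2}$ is subharmonic, and $\p_tg=\eps^{-1}W''(u)|\nabla u|^2/g$ on $\{t=0\}$. Test with a radial cut-off $\varphi$ between $B_r^+$ and $B_{2r}^+$, and let $\gamma\to0$. This gives
\[
\int_{t=0}\varphi\,W''(u)|\nabla u|\le\eps\int|\nabla_xU||\Delta\varphi|\le C\eps r^{m-1}\log\frac{2r}\eps .
\]
Outside $S$ we have $W''(u)\ge c_0$. On $S$ we have $|\nabla u|\le C/\eps\le CW(u)/\eps$. This proves \eqref{eq:BV}.

Now let $\varphi$ be a cut-off between $B_{3r}$ and $B_{4r}$, and let $\bar u$ be the mean of $u$ in $B_{4r}$. Let $F$ be the Poisson extension of $f=\varphi(u-\bar u)$, and write
\begin{equation}\label{eq:split}
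U=\bar u+F+G .
\end{equation}
The function $G$ is bounded and harmonic, and it vanishes on $B_{3r}$. By odd reflection, $|\nabla G|\le C/r$ in $B_{2r}^+$. By Plancherel's theorem,
\[
\|\nabla F(\cdot,t)\|_2^2=2\|\nabla_xF(\cdot,t)\|_2^2\le2\|\nabla_xF(\cdot,t)\|_\infty\|\nabla f\|_1\le\frac C{t+\eps}\|\nabla f\|_1 .
\]
Poincar\'e's inequality gives $\|\nabla f\|_1\le C\int_{B_{4r}}|\nabla u|$, and \eqref{eq:height} follows.
\end{proof}

\subsection{Monotonicity and the lower density}

Let $Y$ be a compactly supported Lipschitz vector field which is tangent to $\{t=0\}$. Multiplying \eqref{eq:BR} by $Y\cdot\nabla U$, we get
\begin{equation}\label{eq:stress}
\int\big(e\dv Y-DY(\nabla U,\nabla U)\big)\,dX+\int\dv_xY\,dP=0 .
\end{equation}
Put $\phi=(1-|X-x|^2/r^2)_+$ and $\Theta(x,r)=r^{-m}\int\phi\,dE$. The choice $Y=\phi\,(X-x)$ yields
\[
r\p_r\Theta=2r^{-m-2}\int_{B_r^+(x)}\big((X-x)\cdot\nabla U\big)^2+r^{-m}\int\phi\,dP .
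\]
Therefore
\begin{equation}\label{eq:mono}
cD(x,r/2)\le r\p_r\Theta(x,r)\le2D(x,r).
\end{equation}

\begin{lem}\label{lem:eta}
If $0\in S$, then $\Theta(0,\eps)\ge c$ and $D(0,r)\ge c$.
\end{lem}

\begin{proof}
Since $|\nabla u|\le C/\eps$, we have $P(B_{\eps/2})\ge c\eps^m$. This proves the first claim.

Suppose that $D(0,r_j)\to0$ along a sequence of solutions. Then $r_j/\eps_j\to\infty$. We rescale by $r_j/M_j$, where $M_j\to\infty$ slowly. The new solutions are defined in half-balls exhausting the half-space. They satisfy $\eps\to0$, and $D(0,R)\to0$ for each $R$. By \eqref{eq:BV}, $\int_{B_R}|\nabla u|\to0$. Along a subsequence, $u$ thus tends to a constant in $L^1_{\rm loc}$. Being bounded and harmonic, $U$ tends to the same constant in $\{t>0\}$.

Use \eqref{eq:split} with $r=1$. Then $\|\nabla f\|_1\to0$, and $\nabla G\to0$ uniformly in $B_1^+$. For $x\in B_4$, the gradient bound, \eqref{eq:BV} and \eqref{eq:mono} give
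\[
\int\frac{|\nabla f(x')|}{|x-x'|^m}\,dx'\le C+C\int_\eps^8\frac{P(B_{2\rho}(x))}{\rho^m}\frac{d\rho}\rho\le C\big(1+\Theta(0,64)\big).
\]
Since $n\ge2$,
\[
\int|\nabla F|^2=c_n\iint\frac{\nabla f(x)\cdot\nabla f(x')}{|x-x'|^m}\,dx\,dx'\le o(1)\big(1+\Theta(0,64)\big).
\]
Hence $\Theta(0,1)\le o(1)(1+\Theta(0,64))$. On the other hand, $\Theta(0,64)=\Theta(0,1)+o(1)$ by \eqref{eq:mono}. It follows that $\Theta(0,1)\to0$, which contradicts $\Theta(0,1)\ge\Theta(0,\eps)\ge c$.
\end{proof}

\subsection{Proof of Propositions \ref{prop:apriori} and \ref{prop:varifold}}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Statement (1) follows from \eqref{eq:mono}, and (2) follows from \eqref{eq:mono} and Lemma \ref{lem:eta}. To get (3), apply (1) and (2) to a maximal $\rho$-separated subset of $S\cap B_r(x)$.

For (4), let $P'$ be the restriction of $P$ to $\cK\cap\{\dist(\cdot,S)\le\sqrt\eps\}$. On the rest of $\cK$ we have $W(u)\le C\eps$ by Lemma \ref{lem:point}, so that part has bounded $P$-measure. For $4\sqrt\eps\le\rho\le r_0$, statement (3) allows us to split the support of $P'$ into $C\rho^{-m}$ disjoint sets of diameter less than $\rho$. By the Cauchy--Schwarz inequality,
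\[
\int D(x,\rho)\,dP'(x)\ge\rho^{-m}\int P'(B_\rho(x))\,dP'(x)\ge cP'(\cK)^2 .
\]
Integrating against $d\rho/\rho$ and using (1), we get $cLP'(\cK)^2\le CLP'(\cK)$. Thus $P$ is locally bounded. The other two bounds follow from Lemma \ref{lem:BV}.
\end{proof}

We record a consequence of \eqref{eq:stress}. For $\varphi\in C_c^\infty$, the field $Y=t\varphi\,\mathbf e_t$ gives $|\int\varphi(e-U_t^2)|\le C\int t|\nabla\varphi|e$. By Lemma \ref{lem:BV}, for any sequence of solutions with $\eps\to0$ and $P$ locally bounded,
\begin{equation}\label{eq:equi}
\int\varphi\,e\,dX=\int\varphi|\nabla_xU|^2\,dX+O(1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:varifold}]
Let $E/L\rightharpoonup\mu$. Since $|\nabla U|\le C/t$ locally, $\mu$ is supported in $\{t=0\}$. Consider the measures
\[
\Phi\mapsto\frac1{\sigma L}\int\Phi\big(X,(\nabla_xU)^\perp\big)|\nabla_xU|^2\,dX,
\]
where the orthogonal complement is taken in $\R^n$. Along a subsequence they converge to an $m$-varifold $V$ in $\Omega$. By \eqref{eq:equi} and the bound on $P$, we have $\sigma\|V\|=\mu$.

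Apply \eqref{eq:stress} to a horizontal field which is independent of $t$ near $t=0$, divide by $L$ and use \eqref{eq:equi}. This shows that $V$ is stationary.

Let $S_\infty$ be a local Hausdorff limit of $S$. Outside $S_\infty$, Lemma \ref{lem:point} gives $\mu=0$ and $|u|\to1$ locally uniformly. At each point of $S_\infty$, Proposition \ref{prop:apriori}(2) gives $\mu(B_r)\ge cr^m$ for small $r$. So $S_\infty=\spt\mu$. A stationary varifold with positive density almost everywhere is rectifiable \cite[5.5]{Al1}. The convergence of $u$ follows from Proposition \ref{prop:apriori}(4).
\end{proof}

\section{The reduced equation: Proof of Proposition \ref{prop:reduced}}\label{sec:reduced}

We drop the index $j$ from $U_j$, $P_j$ and the associated quantities, and we pass to subsequences freely. Constants may depend on $\delta$, on $K$ and on the sequence. The hypothesis $\Psi\le K$ gives, for each $R$ and large $j$,
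\begin{equation}\label{eq:hyp}
\int_{B_R}\sum_{2^kr_j\le1}2^{-|k|}D(x,2^k)\,dP(x)\le C_R,\qquad\int_{B_R^+}|\nabla_yU|^2=o(L).
\end{equation}
For $x\in B_R$ we have $P(B_R)\le(2R)^mD(x,2R)$. Taking $R$ dyadic and integrating against $P$, we find $P(B_R)^2\le C_R$. In particular, \eqref{eq:equi} is available.

\subsection{The limit is a plane}

By Proposition \ref{prop:apriori}(1), we may assume $E/L\rightharpoonup\mu$. The rescaled parameter $\eps_j/r_j$ is at most $\eps_j^\delta$. So Proposition \ref{prop:apriori}(2) and Lemma \ref{lem:point} show, as before, that $S_j\to\spt\mu$. In particular $0\in\spt\mu$. By Lemma \ref{lem:BV},
\begin{equation}\label{eq:Plower}
\mu(B_\rho(x))\le C\liminf_{j\to\infty}P(B_{8\rho}(x))\qquad\text{for all }x,\rho .
\end{equation}
Using \eqref{eq:stress} with $Y=\varphi\,\mathbf e_{y_i}$, together with \eqref{eq:hyp}, we see that $\mu$ is invariant under translations in $y$. Write $\mu=dy\otimes\nu(dz)$.

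By \eqref{eq:Plower} and \eqref{eq:hyp}, there are points $x_j'\in B_1$ at which $D(x_j',2^k)\le C2^{|k|}$ for each $k$ and large $j$. Let $(y',z')$ be their limit. By \eqref{eq:mono}, the limit of $\Theta(x_j',r)/L$ does not depend on $r$. This limit equals
\[
c_m\int\Big(1-\frac{(z-z')^2}{r^2}\Big)_+^{1+m/2}d\nu(z),
\]
so $\nu$ is concentrated at $z'$. Since $0\in\spt\mu$, we conclude that $\mu=\vartheta\,\cH^m\llcorner\Pi$ with $\vartheta>0$. From \eqref{eq:equi} and \eqref{eq:hyp},
\begin{equation}\label{eq:mj}
d\mu_j:=L^{-1}U_z^2\,dX\rightharpoonup\vartheta\,\cH^m\llcorner\Pi .
\end{equation}

On compact sets disjoint from $\Pi$, Lemma \ref{lem:point} shows that $\nabla U$ is bounded and that $P\to0$. So $U$ converges there, uniformly and in $H^1$, to a bounded harmonic function $U_\infty$. Its boundary value on each side of $\Pi$ is $1$ or $-1$. Hence either $U_\infty=\pm U_*$, in which case we put $q=1$, or $U_\infty=\pm1$, in which case we put $q=0$. In both cases $\nabla_yU_\infty=0$.

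\subsection{Approximation by planes}

Let $\rho\le2$ be dyadic and let $p\in\Pi\cap B_7$. Take $m+1$ balls of radius $c\rho$, centered at the vertices of a regular simplex inscribed in $\Pi\cap B_\rho(p)$. By \eqref{eq:Plower}, each has $P$-measure at least $c'\rho^m$ for large $j$. So they contain points $x_0,\dots,x_m$ with
\[
D(x_i,8\rho)\le C\kappa(p,\rho),\qquad\kappa(p,\rho):=\rho^{-m}\int_{B_{2\rho}(p)}D(x,8\rho)\,dP(x).
\]
If $c$ is small, these points span the graph $z=\ell(y)$ of an affine function with bounded slope. The components of $\nabla_yU+U_z\nabla\ell$ are combinations of the functions $(x_i-x_0)\cdot\nabla U$, with coefficients $O(1/\rho)$. Moreover, if $x_0=(y_0,z_0)$, then
\[
(X-x_0)\cdot\nabla U=(y-y_0)\cdot(\nabla_yU+U_z\nabla\ell)+(z-\ell(y))U_z+tU_t,\qquad|tU_t|\le C .
\]
Therefore
\begin{equation}\label{eq:beta}
\int_{B^+_{6\rho}(p)}\Big(\rho^2|\nabla_yU+U_z\nabla\ell|^2+(z-\ell(y))^2U_z^2\Big)\le C\rho^{m+2}\big(1+\kappa(p,\rho)\big).
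\end{equation}

First take $p=0$ and $\rho=2$. The right-hand side is bounded, so $\ell\to0$ by \eqref{eq:mj}. We apply a rigid motion, tending to the identity, which takes the graph of $\ell$ to $\{z=0\}$. The preceding conclusions persist, and now
\begin{equation}\label{eq:bounded}
\int_{B_{10}^+}\big(|\nabla_yU|^2+z^2U_z^2\big)\le C .
\end{equation}

Next take $\rho$ small. Cover $\{|y|<6\}$ by a grid of cubes of diameter $\rho$, and apply \eqref{eq:beta} at their centers. By \eqref{eq:hyp}, the sum of the numbers $\rho^m\kappa(p,\rho)$ is at most $C/\rho$. Multiplying the affine functions by $\sqrt L$, we obtain piecewise affine functions $h_{j,\rho}$ such that
\begin{equation}\label{eq:single}
\int_{\{|y|<6,\ |\xi|\le\rho\}}\big(\sqrt L\,z-h_{j,\rho}(y)\big)^2\,d\mu_j\le C\rho ,
\end{equation}
with $C$ independent of $\rho$. For fixed $\rho$, the functions $h_{j,\rho}$ are bounded in $L^2(\mu_j)$ by \eqref{eq:bounded}. By \eqref{eq:mj} they converge, along a diagonal subsequence, to piecewise affine functions $h_\rho$. Comparing \eqref{eq:single} for $\rho'<\rho$ gives $\|h_\rho-h_{\rho'}\|_{L^2}^2\le C\rho$. So $h_\rho\to h$ in $L^2(\{|y|<6\})$ as $\rho\to0$.

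Define the vector measures $dJ_j=-L^{-1/2}U_z\nabla_yU\,dX$. By \eqref{eq:bounded},
\begin{equation}\label{eq:CS}
\int|\varphi|\,d|J_j|\le C\|\varphi\|_{L^2(\mu_j)}\qquad\text{for }\varphi\text{ supported in }B_{10}^+.
\end{equation}
Hence $J_j\rightharpoonup J\,\cH^m\llcorner\Pi$ with $J\in L^2$. We claim that, for $\zeta\in C_c(\{|y|<6\})$,
\begin{equation}\label{eq:moments}
\int\zeta\chi\sqrt L\,z\,d\mu_j\to\vartheta\int\zeta h\,dy,\qquad\int\zeta\chi\sqrt L\,z\,dJ_j\to\int\zeta hJ\,dy .
\end{equation}
Indeed, on $\{|\xi|>\rho\}$ both integrals tend to zero, because $\nabla U$ is bounded there and $\nabla_yU\to0$. On $\{|\xi|\le\rho\}$ we may replace $\sqrt L\,z$ by $h_{j,\rho}$, with an error $O(\sqrt\rho)$, by \eqref{eq:single} and \eqref{eq:CS}. No mass of $\mu_j$ or $|J_j|$ concentrates over the faces of the cubes. So we can let $j\to\infty$ and then $\rho\to0$.

\subsection{Three inner variations}

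Let $\zeta(y)$ be a smooth function and $Z(y)$ a smooth $\R^m$-valued field, both compactly supported in $\{|y|<6\}$. Terms containing $\nabla\chi$ are supported away from $\Pi$, so they are bounded.

The choice $Y=\zeta\chi\,\mathbf e_z$ in \eqref{eq:stress} gives $\sqrt L\int\chi\nabla\zeta\cdot dJ_j=O(1)$. Hence $\dv J=0$.

The choice $Y=\chi zZ$, together with \eqref{eq:bounded} and the bound on $P$, gives
\[
\int\chi z\dv Z\;e\,dX+\sqrt L\int\chi Z\cdot dJ_j=O(1).
\]
By \eqref{eq:equi} and \eqref{eq:bounded}, we may replace $e$ by $U_z^2$. Dividing by $\sqrt L$ and using \eqref{eq:moments}, we obtain $J=\vartheta\nabla h$. In particular, $h$ is harmonic.

Finally, choose $Y=\zeta\chi\,(0,z,t)$, and let $U_{|\xi|}$ denote the radial derivative in $\xi$. Then
\begin{equation}\label{eq:virial}
\begin{split}
\int\zeta\chi\big(|\nabla_yU|^2\,dX+dP\big)={}&-\int\zeta\chi'|\xi|\big(e-U_{|\xi|}^2\big)\,dX-\int\zeta\chi'|z|\,dP\\
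&+\int\chi\,\nabla\zeta\cdot\nabla_yU\,(zU_z+tU_t)\,dX .
\end{split}
\end{equation}
We pass to the limit on the right-hand side.
\begin{itemize}
\item The function $U_*$ is $0$-homogeneous, and $\frac12|\nabla U_*|^2=2/(\pi^2|\xi|^2)$. So the first term tends to $\sigma q\int\zeta\,dy$. The second term tends to zero.
\item The term with $tU_t$ tends to zero. Indeed $|tU_t|\le C$, while $\nabla_yU$ is bounded in $L^2$ and tends to zero away from $\Pi$.
\item By \eqref{eq:moments} and the harmonicity of $h$, the term with $zU_z$ tends to
\[
-\vartheta\int h\nabla h\cdot\nabla\zeta=\vartheta\int\zeta|\nabla h|^2 .
\]
\end{itemize}
Thus $|\nabla_yU|^2dX+dP\rightharpoonup(\sigma q+\vartheta|\nabla h|^2)\cH^m\llcorner\Pi$.

For $T_j$ as in (b) we have $|\nabla_{T_j}U|^2=(1+o(1))|\nabla_yU+L^{-1/2}a_jU_z|^2$, and
\[
|\nabla_yU+L^{-1/2}a_jU_z|^2\,dX=|\nabla_yU|^2\,dX-2a_j\cdot dJ_j+|a_j|^2\,d\mu_j .
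\]
This proves \eqref{eq:reduced} with $\sigma q$ in place of $\sigma$. By \eqref{eq:Plower}, the limit measure gives mass at least $c\rho^m$ to $\overline{B_\rho}$, with $c>0$ independent of $\rho$. Taking $a=\nabla h(0)$ and letting $\rho\to0$, we find $q=1$. This proves (a) and (b).

For (c), let $\alpha_j$ be the angle between $T_j$ and $\{z=0\}$. If $\sqrt L\,\alpha_j$ is bounded, we use (b). If $\sqrt L\,\alpha_j\to\infty$ and $O$ meets $\Pi$, then
\[
\|\nabla_{T_j}U\|_{L^2(O)}\ge\sin\alpha_j\,\|U_z\|_{L^2(O)}-\|\nabla_yU\|_{L^2(O)}\to\infty
\]
by \eqref{eq:mj} and \eqref{eq:bounded}. Every subsequence has a further subsequence of one of these two types. \qed

\section{Counting the leaves: Proof of Proposition \ref{prop:flat}}\label{sec:count}

\subsection{The total density is constant}

Let $\varrho(y)$ be the density of the projection of $\chi E/L$ onto $\R^m$. Using \eqref{eq:stress} with $Y=\chi Z(y)$, together with \eqref{eq:flat}, we get
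\[
\nabla\varrho=\dv G+g,\qquad G,g\to0\quad\text{in }L^1_{\rm loc}.
\]
For a cut-off $\zeta$, this gives $\nabla(\zeta\varrho)=\dv(\zeta G)+\tilde g$, with $\tilde g$ bounded in $L^1$ and supported in a fixed ball. Hence
\[
\zeta\varrho=\Delta^{-1}\dv\dv(\zeta G)+\Delta^{-1}\dv\tilde g .
\]
The first term tends to zero in distributions. It also tends to zero in measure, by the weak type $(1,1)$ estimate of Calder\'on and Zygmund. The second term is precompact in $L^1_{\rm loc}$. So $\varrho\to\theta$ locally in measure. Since $\varrho\ge0$ and $\varrho\rightharpoonup\theta$, the convergence holds in $L^1_{\rm loc}$.

By Proposition \ref{prop:apriori}(4), the measure $P$ and the region $\{t\le\eps\}$ contribute $O(1/L)$ to $\varrho$ in $L^1_{\rm loc}$. By Lemma \ref{lem:point}, so does the region where $\chi\ne1$. Since $dt/t=-L\,d\beta$ for $t=\eps^\beta$, we obtain
\begin{equation}\label{eq:const}
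\int_0^1\cA(y,\eps^\beta)\,d\beta\to\frac\theta\sigma\quad\text{in }L^1(\{|y|<1\}),\qquad\sup_{0<t\le1}\int_{|y|<2}\cA(y,t)\,dy\le C .
\end{equation}
It remains to show that $\cA$ is almost an integer and almost independent of $\beta$.

\subsection{The leaves at one scale}

Fix $\delta\in(0,\frac12)$, $R\ge4$ and $K\ge1$, and let $t\in[\eps^{1-\delta},\eps^\delta]$. From now on $o(1)$ refers to $\eps\to0$ with $\delta,R,K$ fixed. Arguing by contradiction, we may use Proposition \ref{prop:reduced} uniformly with respect to the point and the scale.

Put
\[
b(t)=\frac1K\Big(1+\int_{B_4}\cD(x,t)\,dP(x)\Big).
\]
By Proposition \ref{prop:apriori}(1) and (4),
\begin{equation}\label{eq:b}
\int_0^1b(\eps^\beta)\,d\beta\le\frac CK .
\end{equation}
Fubini's theorem gives $\int\Psi(x,t)\,dx\le CtKb(t)$. Also $\Psi(\cdot,t)\ge cK$ within distance $t$ of a $t$-bad point. Hence
\begin{equation}\label{eq:bad}
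\text{the $t$-bad points are covered by at most $Cb(t)t^{-m}$ balls of radius $t$.}
\end{equation}

For $|y|<2$, let $\mathcal Z(y,t)$ be the set of those $z\in(-1,1)$ such that $U(y,z,t)=0$ and $(y,z)$ is within distance $Rt$ of a $t$-good point. Let $N(y,t)=\#\mathcal Z(y,t)$. Proposition \ref{prop:reduced}(a) has the following consequences.
\begin{itemize}
\item If $z\in\mathcal Z(y,t)$, then $(y,z)$ is within $o(t)$ of $S$.
\item The intervals $I_z=(z-Rt,z+Rt)$, for $z\in\mathcal Z(y,t)$, are disjoint, and
\begin{equation}\label{eq:leaf}
\frac t\sigma\int_{I_z}e(y,\cdot,t)=\frac2\pi\arctan R+o(1),\qquad\frac12\Big|\int_{I_z}U_z(y,\cdot,t)\Big|=\frac2\pi\arctan R+o(1).
\end{equation}
\item If $(y,z')$ is within $Rt/2$ of a $t$-good point, then $z'$ belongs to some $I_z$.
\end{itemize}
In particular $N\le2\cA$, so $\int N\,dy\le C$.

Let $\cR(t)$ be the set of those $(y,z')$, with $|y|<2$ and $|z'|<1$, for which $z'$ belongs to no $I_z$. A point of $\cR(t)$ is either within $Rt/2$ of a $t$-bad point, or at distance at least $Rt/2$ from $S$. By \eqref{eq:bad}, the points of the first kind fill a volume at most $CR^ntb(t)$, and there $|U_z|+te\le C/t$. At the points of the second kind, Lemma \ref{lem:point} gives $|U_z|+te\le Ct/d^2$, where $d=\min\{\dist(\cdot,S),1\}$. By Proposition \ref{prop:apriori}(3), $|\{d\le\rho\}\cap B_3|\le C_\delta\rho$ for $\rho\ge t$. Therefore
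\begin{equation}\label{eq:rem}
\int_{\cR(t)}\big(|U_z|+te\big)(x,t)\,dx\le\Err(t):=C_\delta\Big(\frac1R+R^nb(t)\Big).
\end{equation}
We have $\frac12|U(y,1,t)-U(y,-1,t)|=\iota+o(1)$. So \eqref{eq:leaf} and \eqref{eq:rem} imply
\begin{equation}\label{eq:integer}
\int_{|y|<2}\Big(|\cA(y,t)-N(y,t)|+\dist\big(N(y,t),\iota+2\mathbb Z\big)\Big)\,dy\le C\Err(t)+o(1).
\end{equation}

\subsection{The leaves at two scales}

Let $t_1=\eps^\beta$ and $t_2=\eps^{\beta'}$, where $\delta\le\beta'<\beta\le1-\delta$ are fixed. Then $t_1/t_2\to0$. For a $t_2$-good point $\bar x=(\bar y,\bar z)$ with $|\bar y|<\frac32$, consider the box
\[
Q=\{|y-\bar y|<2t_2,\ |z-\bar z|<t_2\},
\]
and let $k_Q(y)$ be the number of $z\in\mathcal Z(y,t_1)$ with $(y,z)\in Q$. By Proposition \ref{prop:reduced}(a), all such $z$ satisfy $z=\bar z+o(t_2)$.

\begin{lem}[One leaf in each good piece]\label{lem:one}
Uniformly in $\bar x$,
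\[
\int_{|y-\bar y|<2t_2}\big(k_Q(y)-1\big)\,dy\le o(t_2^m).
\]
\end{lem}

\begin{proof}
Let $z\in\mathcal Z(y,t_1)$. Then $(y,z)$ is within $o(t_1)$ of a point $x'\in S$, and $\Psi(x',t_1)\le C(R)K$. Apply Proposition \ref{prop:reduced}(c) at $x'$, with $C(R)K$ in place of $K$. For every hyperplane $T$, we get
\begin{equation}\label{eq:small}
\int_{\{|y'-y|<t_1,\ |\xi'-(z,0)|<t_1\}}\big(|\nabla_TU|^2\,dX'+dP\big)\ge(\sigma-o(1))\,\omega_mt_1^m .
\end{equation}
For fixed $y$, these sets are disjoint as $z$ varies.

Now take any sequence of points $\bar x$, rescale so that $\bar x=0$ and $t_2=1$, and pass to a subsequence as in Proposition \ref{prop:reduced}. Given $\gamma>0$, cover $\{|y|\le2\}$ by finitely many cubes $\mathsf q$ with total volume at most $2^m\omega_m+\gamma$. Take them so small that $\vartheta|\nabla h-a_{\mathsf q}|^2\le\gamma$ on $\mathsf q$ for some vector $a_{\mathsf q}$. Let $T_{\mathsf q}$ be the hyperplane associated with $a_{\mathsf q}$ in (b).

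We sum \eqref{eq:small}, with $T=T_{\mathsf q}$, over the $k_Q(y)$ values of $z$, and we integrate over $y\in\mathsf q$. By Fubini's theorem and \eqref{eq:reduced},
\[
(\sigma-o(1))\int_{\mathsf q}k_Q\,dy\le\int_{\{\dist(y,\mathsf q)<t_1/t_2,\ |\xi|<1\}}\big(|\nabla_{T_{\mathsf q}}U|^2\,dX+dP\big)\le(\sigma+\gamma)|\mathsf q|+o(1).
\]
The lemma follows by summing over $\mathsf q$ and letting $\gamma\to0$.
\end{proof}

\begin{lem}\label{lem:two}
We have
\[
\int_{|y|<1}|N(y,t_1)-N(y,t_2)|\,dy\le C\Err(t_1)+C\Err(t_2)+o(1).
\]
\end{lem}

\begin{proof}
Call $\{y\}\times(\bar z-t_2,\bar z+t_2)$ a \emph{window} if either $\bar z\in\mathcal Z(y,t_2)$, or this segment is a vertical section of a box $Q$. By Proposition \ref{prop:reduced}(a), the values of $U(\cdot,t_1)$ at the two ends of a window differ by $2-o(1)$. Also, any element of $\mathcal Z(y,t_1)$ within $2t_2$ of $\bar z$ is within $o(t_2)$ of $\bar z$. Consequently:
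\begin{equation}\label{eq:window}
\text{a window with no element of $\mathcal Z(y,t_1)$ lies in $\cR(t_1)$, and }\int|U_z(y,z,t_1)|\,dz\ge1\text{ on it.}
\end{equation}
The windows centered at the elements of $\mathcal Z(y,t_2)$ are disjoint. So \eqref{eq:rem} gives
\[
\int_{|y|<1}\big(N(y,t_2)-N(y,t_1)\big)_+\,dy\le\Err(t_1).
\]

For the opposite inequality, let $N_{\rm bad}(y)$ be the number of $z\in\mathcal Z(y,t_1)$ such that $(y,z)$ is within $t_1$ of a $t_2$-bad point. By \eqref{eq:bad} and Proposition \ref{prop:apriori}(3), the $2t_1$-neighborhood of the $t_2$-bad points has volume at most $C_\delta b(t_2)t_1$. Each such $z$ gives a segment of length $2t_1$ in that neighborhood, and these segments are disjoint. Hence $\int N_{\rm bad}\,dy\le C_\delta b(t_2)$.

Choose a maximal $t_2$-separated family of $t_2$-good points with $|\bar y|<\frac32$, and let $Q_i$ be the associated boxes. They have bounded overlap, and there are at most $C_\delta t_2^{-m}$ of them.

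Let $|y|<1$. An element $z\in\mathcal Z(y,t_1)$ which is not counted by $N_{\rm bad}$ is within $t_1$ of a $t_2$-good point. So it lies in some $Q_i$, and within $o(t_2)$ of an element of $\mathcal Z(y,t_2)$. All the $z$ attached to the same element of $\mathcal Z(y,t_2)$ lie in one box, and different elements give different boxes. Therefore
\[
N(y,t_1)\le N(y,t_2)+N_{\rm bad}(y)+\sum_i\big(k_{Q_i}(y)-1\big)_+ .
\]
On the base of $Q_i$ we have $(k_{Q_i}-1)_+=k_{Q_i}-1+\mathbf 1_{\{k_{Q_i}=0\}}$. By Lemma \ref{lem:one} and \eqref{eq:window},
\[
\int\big(k_{Q_i}-1\big)_+\,dy\le o(t_2^m)+\int_{Q_i\cap\cR(t_1)}|U_z(x,t_1)|\,dx .
\]
Summing over $i$ and using \eqref{eq:rem} completes the proof.
\end{proof}

\subsection{Conclusion}

We integrate \eqref{eq:integer} and Lemma \ref{lem:two} over $\beta,\beta'\in[\delta,1-\delta]$. The left-hand sides are uniformly bounded, so dominated convergence applies to the terms $o(1)$. By \eqref{eq:b}, the integral of $\Err(\eps^\beta)$ is at most $C_\delta(R^{-1}+R^n/K)$. By \eqref{eq:const}, the exponents outside $[\delta,1-\delta]$ contribute at most $C\delta$.

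Letting $\eps\to0$, $K\to\infty$, $R\to\infty$ and $\delta\to0$, in this order, we obtain
\[
\int_0^1\!\int_0^1\!\int_{|y|<1}\Big(|\cA(y,\eps^\beta)-\cA(y,\eps^{\beta'})|+\dist\big(\cA(y,\eps^\beta),\iota+2\mathbb Z\big)\Big)\,dy\,d\beta\,d\beta'\to0 .
\]
Together with \eqref{eq:const}, the first term shows that $\cA(y,\eps^\beta)\to\theta/\sigma$ in $L^1$. The second then shows that $\theta/\sigma\in\iota+2\mathbb Z$. \qed

\section{Integrality of the limit}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:scales}]
Let $V$ and $u_0$ be given by Proposition \ref{prop:varifold}. Fix $\beta_1<\beta_2$, and let $\mu'\le\sigma\|V\|$ be any subsequential limit of the measures in Theorem \ref{thm:scales}. At $\|V\|$-almost every point $x_0$ the following hold.
\begin{itemize}
\item $V$ has a tangent plane, which we take to be $\Pi$, with some multiplicity $\theta/\sigma>0$.
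\item $x_0$ is a Lebesgue point of $\lambda=d\mu'/d(\sigma\|V\|)$.
\item The blow-up of $u_0$ takes opposite values on two half-spaces if $x_0\in\p^*\{u_0=1\}$, and it is constant otherwise. This is the structure theorem for sets of finite perimeter.
\end{itemize}

Take $\rho_k\to0$. Choose $\eps_k\to0$ along our sequence so fast that $\log\rho_k=o(\log\eps_k)$, and that the rescalings by $\rho_k$ about $x_0$ of the energies, of the approximating varifolds and of $u_{\eps_k}$ converge to the blow-ups of their limits. The functions $U_{\eps_k}(x_0+\rho_k\,\cdot)$ solve \eqref{eq:BR} with parameter $\tilde\eps_k=\eps_k/\rho_k$, and $\log\tilde\eps_k/\log\eps_k\to1$.

These functions satisfy \eqref{eq:flat}. The second condition there holds because the approximating varifolds converge to a multiple of $\Pi$. By Proposition \ref{prop:flat}, $\theta/\sigma$ is an integer, and it is odd exactly when $x_0\in\p^*\{u_0=1\}$. Moreover, $\p^*\{u_0=1\}$ is contained in $\spt\|V\|$, and on this support $\cH^m\le C\|V\|$ locally by the lower density bound. This proves Theorem \ref{thm:main}.

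After rescaling, the heights $\eps_k^{\beta_i}$ become $\tilde\eps_k^{\,\beta_i+o(1)}$. The $L^1$ convergence in Proposition \ref{prop:flat} and the bound in \eqref{eq:const} then give $\lambda(x_0)=\beta_2-\beta_1$. This proves Theorem \ref{thm:scales}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The set $S$ is not empty, since otherwise Lemma \ref{lem:point} with $r\to\infty$ gives $U\equiv\pm1$. Suppose that the lower limit is finite and is attained along $R_k\to\infty$. Apply Theorem \ref{thm:main} to $U(R_k\,\cdot)$ in $B_1^+$, with $\eps=1/R_k$. By Proposition \ref{prop:varifold}, $0\in\spt\|V\|$. A stationary integral varifold has density at least $1$ at every point of its support. So $\|V\|(B_1)\ge\omega_m$ by the monotonicity formula, which is the claim.
\end{proof}

\end{document}
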